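\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4}

\begin{document}

\title{Anomalous cumulants, moment pairing and the fluctuation formula\\
in the thermostated Lorentz gas with infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study analytically the steady state current fluctuations of the square lattice Lorentz gas in a weak field $E$ with a Gaussian isokinetic thermostat. We prove the Gallavotti-Cohen fluctuation formula in continuous time, and the {\em pairing rule} for the central moments that Dolowschi\'ak and Kov\'acs observed numerically. We also find a second pairing, in the field strength: for $n\ge2$ the cumulant rates of orders $2n$ and $2n+1$ are both asymptotic to explicit multiples of $E^{1-n}$. The third cumulant rate tends to an explicit {\em positive limit} as $E\to0$. As a consequence, the Gaussian approximation violates the fluctuation formula even for infinite averaging time.
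\end{abstract}

\maketitle

\section{Introduction}

The fluctuation formula (FF) compares the probabilities of opposite values of the entropy production rate $\xi_\tau$, averaged over a time $\tau$ in a steady state. It was found in simulations of shear flow \cite{ECM} and derived for reversible Anosov systems by Gallavotti and Cohen \cite{GC}. It states that $\xi_\tau\approx x$ is more likely than $\xi_\tau\approx-x$ by a factor $e^{\tau x+o(\tau)}$. The shape of the distribution is left open.

Dolowschi\'ak and Kov\'acs \cite{DK} examined this shape numerically in the thermostated Lorentz gas (LG) with circular scatterers on a square lattice. They found that the $i$th central moment decays as $\tau^{-\beta_i}$, with paired exponents $\beta_{2n+1}\approx\beta_{2n+2}\approx n+1$. Their data also suggested that the Gaussian with the measured mean and variance obeys the FF as $\tau\to\infty$.

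For sums of independent variables such a pairing is classical, provided that the third cumulant is nonzero \cite{vB}. For the LG the rigorous results are as follows. When the horizon is finite, the steady state was constructed in Ref.~\cite{CELS}, and Demers, Rey-Bellet and Zhang \cite{DRZ} proved the FF for weak fields, with time counted in collisions. Chernov and Dettmann \cite{CDet} showed that the Burnett coefficients exist at zero field, again for finite horizon. The table of Ref.~\cite{DK}, however, has {\em infinite} horizon. For this case Chernov and Dolgopyat \cite{CD} constructed the steady state, showed that the current is of order $E|\ln E|$, and obtained a Gaussian limit law. To our knowledge, neither the FF nor the cumulants beyond the second have been treated rigorously for this case.

In this paper we prove the FF and the pairing rule for the infinite horizon flow in a weak field, and we determine the leading term of every higher cumulant. Section~\ref{sec:sys} defines the model and lists the facts that we quote. The results are stated and derived in Sec.~\ref{sec:result} and discussed in Sec.~\ref{sec:concl}. Two technical proofs are given in the Appendix.

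\section{The system}
\label{sec:sys}

A particle of unit speed is reflected elastically by unit discs placed on a square lattice of constant $d>2$. Between collisions
\begin{equation}
\dot{\bf q}={\bf p},\qquad \dot{\bf p}={\bf E}-({\bf E}\cdot{\bf p})\,{\bf p},\qquad {\bf E}=E{\bf n},
\end{equation}
where $|{\bf n}|=1$. Phase space contracts at the rate ${\bf E}\cdot{\bf p}$. As in Ref.~\cite{DK}, we write $\xi_\tau=E\pi_\tau$ with
\begin{equation}
\pi_\tau=\frac1\tau\int_0^\tau{\bf n}\cdot{\bf p}(t)\,dt .
\end{equation}

A primitive lattice vector of length $l$, taken up to sign, defines a family of {\em corridors} if their width $w=d^2/l-2$ is positive. There are finitely many families. We exclude the isolated values of $d$ for which some $w$ vanishes. We fix a direction ${\bf n}$ parallel to no corridor, and denote by $\vartheta$ its angle with a given corridor. The field is always small. Unless stated otherwise, constants may depend on $d$ and ${\bf n}$ but not on $E$.

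A collision is a point $x=(r,\varphi)$, where $r$ is the polar angle on the disc and $r+\varphi$ is that of the outgoing velocity. Let $F$ be the collision map. Let $T(x)$ be the duration of the next flight and $X(x)$ its displacement along ${\bf n}$. We put $S_ng=\sum_{j=0}^{n-1}g\circ F^j$. The Jacobian of $F$ with respect to the probability measure $d\mu_0\propto\cos\varphi\,dr\,d\varphi$ is $e^{-EX}$. If the plane is identified with $\mathbb C$, with ${\bf n}=1$, then the conformal map
\begin{equation}
\label{conf}
\zeta=e^{E(z-z_0)}/E
\end{equation}
turns flights into straight segments \cite{Woj}.

We use the standard tools of dispersing billiards \cite{CM}. The collision space is cut into the homogeneity strips $(i+1)^{-2}<\pi/2-|\varphi|\le i^{-2}$, $i\ge i_0$, and a central strip. The set $\mathcal S$ consists of the strip boundaries, the lines $|\varphi|=\pi/2$, and their preimages under $F$. The symbol $\omega_j(x)$ records the strip of $F^jx$ and the lattice vector from its disc to the next one.

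A {\em standard curve} $W$ is a homogeneous unstable curve. It is a graph $\varphi(r)$ in one strip, with $C^{-1}\le\varphi'\le C$ and $|\varphi''|\le C$. The class is invariant under $F$, and is taken to include the homogeneous segments of slope one (flat incoming wave fronts). Let $m_W$ be the measure $dr$ on $W$, and $|W|$ its total mass. The {\em $n$-cells} of $W$ are the maximal subcurves that $F,\dots,F^n$ map continuously into single strips. For $x$ in an $n$-cell $V$ we put $\ell_n(x)=|F^nV|$.

Fix $\lambda<1$ close enough to $1$, and let $\theta=\lambda^{1/6}$. For a function $f$ on $W$, let $\|f\|_\theta$ be the least $K$ such that $|f|\le K$ and $f$ varies by at most $K\theta^n$ on each $n$-cell. A probability measure $\rho\,m_W$ is {\em regular} if $|W|\rho\ge C^{-1}$ and $|W|\,\|\rho\|_\theta\le C$.

We quote the following facts. For $E=0$ they are in Chapters 4, 5 and 7 of Ref.~\cite{CM}. Their extension to the present model, uniformly in small $E$, is due to Chernov and Dolgopyat \cite{CD}.
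\begin{enumerate}
\item[H1.] {\em Expansion and distortion.} $F^n$ maps each $n$-cell onto a standard curve and expands it by at least $C^{-1}\lambda^{-n}$. The logarithms of the expansion factors at two points $x,y$ of the cell differ by at most $C\,{\rm dist}(F^nx,F^ny)^{1/3}$.
\item[H2.] {\em Growth lemma.} $\int_W\ell_n^{-1}dm_W\le C(\lambda^n+|W|)$.
\item[H3.] {\em Stable manifolds.} These are decreasing curves with slopes bounded away from $0$ and $\infty$. On them all $\omega_j$, $j\ge0$, are constant, and $F^j$ contracts by $C\lambda^j$. The one through $x$ extends at least $R(x)/C$ both ways, where
\[R(x)=\inf_{j\ge0}\lambda^{-j}\,{\rm dist}(F^jx,\mathcal S).\]
The stable holonomy between two standard curves has a Jacobian $\mathcal J$ with $|\ln\mathcal J|\le C(\angle+\delta^{1/3})$. Here $\delta$ is the distance of the corresponding points and $\angle$ is the angle of the tangents there. On an $n$-cell, $\ln\mathcal J$ varies by at most $C\lambda^n$.
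\item[H4.] {\em Steady state.} $F$ has a unique SRB measure $\nu$. It is a mixture of regular measures on unstable manifolds $W$, with the mean of $|W|^{-1}$ at most $C$. If $\sigma$ is regular on a curve of length at least $\delta$, then $F^n_*\sigma\to\nu$ in the Kantorovich distance, at a rate depending only on $\delta$.
\end{enumerate}
The steady state $\langle\cdot\rangle$ of the flow is the suspension of $\nu$, with mean free time $\bar T=\nu(T)$. We also quote from Ref.~\cite{CD} that
\begin{equation}
\label{current}
\langle\pi_\tau\rangle=\nu(X)/\bar T=\tfrac12DE|\ln E|+O(E),
\end{equation}
where $D>0$ is the superdiffusion constant in the direction ${\bf n}$.

\section{Analytical results}
\label{sec:result}

Let $c^{(i)}_\tau$ be the $i$th central moment of $\pi_\tau$. For even $i\ge4$ define the positive constants
\begin{multline}
\label{bi}
b_i=\frac1{\pi(d^2-\pi)}\left(\frac2{i-2}+\frac{2^{i+2}-2}{i+2}\right)\\
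\times\sum l\,w^2\cos^i\vartheta\left(\frac{2w}{|\sin\vartheta|}\right)^{i/2-1},
\end{multline}
where the sum runs over the families of corridors. The sign $\simeq$ means that the ratio of the two sides tends to one.

\medskip\noindent{\bf Theorem.} There are $c,E_0>0$ such that the following hold for $0<E<E_0$.
\begin{enumerate}
\item The limit $\Lambda(k)=\lim_{\tau\to\infty}\tau^{-1}\ln\langle e^{k\tau\pi_\tau}\rangle$ exists for real $|k|\le c\sqrt E$. It extends analytically to the complex disc of this radius, and $\Lambda(k)=\Lambda(-E-k)$.
\item As $E\to0$, the cumulant rates $a_i=\Lambda^{(i)}(0)$ satisfy $a_2=D|\ln E|+O(1)$ and
\begin{equation}
\label{cumul}
\begin{aligned}
a_{2n}&\simeq b_{2n}E^{1-n}, && n\ge2,\\
a_{2n+1}&\simeq\tfrac12b_{2n+2}E^{1-n}, && n\ge1 .
\end{aligned}
\end{equation}
\item For fixed $E$ and $n\ge1$, as $\tau\to\infty$,
\begin{equation}
\label{pairing}
\begin{aligned}
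c^{(2n)}_\tau&\simeq(2n-1)!!\,a_2^n\,\tau^{-n},\\
c^{(2n+1)}_\tau&\simeq\frac n3(2n+1)!!\,a_2^{n-1}a_3\,\tau^{-n-1}.
\end{aligned}
\end{equation}
All prefactors are positive, so $\beta_i=\lceil i/2\rceil$.
\item For $|x|\le\frac12cD\sqrt E\,|\ln E|$ the FF holds:
\begin{equation}
\label{FF}
\lim_{\delta\to0}\lim_{\tau\to\infty}\frac1{E\tau}
\ln\frac{{\rm Prob}(|\pi_\tau-x|<\delta)}{{\rm Prob}(|\pi_\tau+x|<\delta)}=x .
\end{equation}
\item The mean and the variance satisfy
\begin{equation}
\label{gauss}
\lim_{\tau\to\infty}\frac{2\langle\pi_\tau\rangle}{E\tau c^{(2)}_\tau}
=1-\frac{Ea_3}{6a_2}+O(E^{3/2})<1 .
\end{equation}
\end{enumerate}

For $2<d<2\sqrt2$, which includes the table of Ref.~\cite{DK}, only the two axes carry corridors. With $\vartheta$ measured from one of them, Eq.~(\ref{cumul}) gives
\begin{equation}
\lim_{E\to0}a_3=\frac{34\,d\,(d-2)^3}{3\pi(d^2-\pi)}
\left(\frac{\cos^4\vartheta}{|\sin\vartheta|}+\frac{\sin^4\vartheta}{|\cos\vartheta|}\right).
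\end{equation}
In the proof, $c$ will be decreased finitely many times.

\subsection{Long flights}
\label{sec:long}

A half-line that avoids the discs lies in a corridor, and flights have curvature at most $E$. By compactness, a sufficiently long flight therefore stays as close as we wish to one corridor, in position and in direction.

Write such a flight as a graph $y$ over the axis of the corridor $0\le y\le w$, with $y$ oriented against the field. Then $-y''$ is comparable to $E$. Since $y$ is bounded,
\begin{equation}
\label{Tmax}
T\le CE^{-1/2}.
\end{equation}
The mean slope is $O(1/T)$, and the slope varies by $O(ET)=O(1/T)$. Hence $|y'|\le C/T$. Discs touch each wall at intervals $l$, and at these places the flight must be on the inner side of the wall. So it stays within $C/T$ of the corridor, and $\cos\varphi\le CT^{-1/2}$ at both ends.

Thus on $\{T>m\}$ the angle $r+\varphi$ is within $C/m$ of a corridor direction, and $\cos\varphi\le Cm^{-1/2}$. For all $j\ge1$ we obtain
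\begin{equation}
\label{tails}
\begin{gathered}
\mu_0(T>m)\le Cm^{-2},\\
\mu_0(T>m,\ T\circ F^j>m)\le Cm^{-9/4}.
\end{gathered}
\end{equation}
Bounds of this kind appear in Refs.~\cite{SV,CD}. The first is immediate. For the second, note that $\{T>m\}$ meets a standard curve in length at most $C/m$. By H1 and H2 the same is true of all its preimages. The set $F\{T>m\}$ is covered by segments of slope one that fill a transversal width $C/m$ and lie in strips $i\ge m^{1/4}/C$. In strip $i$ the density of $F_*\mu_0$ is at most $Ci^{-2}$. The measure in question is therefore at most $Cm^{-2}\sum_{i\ge m^{1/4}/C}i^{-2}$.

We also need, for every standard curve,
\begin{equation}
\label{thin}
m_W\{{\rm dist}(\cdot,\mathcal S)<t\}\le Ct^{1/3}.
\end{equation}
Put $m=t^{-1/3}$. The part of $\mathcal S$ due to flights longer than $m$ lies in the bands of width $C/m$ just described. The $O(m)$ nearer target discs and the strips $i\le m$ give $O(m^2)$ nonincreasing curves. The rest of $\mathcal S$ lies within $Cm^{-2}$ of $|\varphi|=\pi/2$ or of one of the $O(m)$ tangency curves. All these curves are transversal to $W$, so the total length is at most $C(1/m+m^2t)$.

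Next we show that, for even $i\ge4$,
\begin{equation}
\label{single}
\mu_0(X^i)/\mu_0(T)\simeq b_iE^{1-i/2}\qquad(E\to0).
\end{equation}
By Eq.~(\ref{Tmax}), phase volume changes by a factor $1+O(\sqrt E)$ during a flight. Up to such a factor, the left side is the average of $X^i/T$ over the phase volume $2\pi(d^2-\pi)$ of the flow. Here $X$ and $T$ refer to the flight through the given point.

Flights with $T\le\delta E^{-1/2}$ contribute at most $C\delta^{i-2}E^{1-i/2}$, by Eq.~(\ref{tails}). For the others, use the coordinates $y$ and $v=y'/\sqrt E$, and multiply lengths along the corridor by $\sqrt E$. Then $|v|\le C/\delta$, and points with $y\notin[0,w]$ have vanishing volume in the limit. The rescaled flight converges to a parabola with $y''=-\varrho$, where $\varrho=|\sin\vartheta|$.

Almost every parabola leaves the corridor transversally at both ends, and the particle then collides within a bounded unscaled distance. Hence $\sqrt E\,T$ tends to the axial length $L(y,v)$ of the arc inside the corridor, and $X/T\to\pm\cos\vartheta$. We use dominated convergence and then let $\delta\to0$. Counting both directions of motion, each family contributes
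\[
\frac{2l\cos^i\vartheta}{2\pi(d^2-\pi)}\,E^{1-i/2}\int_0^w\!\!\int_{\mathbb R}L^{i-1}\,dv\,dy .
\]
Label the arcs by $u=(v^2+2\varrho y)^{1/2}$. The integral becomes $\int L^i\,u\,du$, summed over arcs. Put $L_0=(2w/\varrho)^{1/2}$. There are two kinds of arcs.
\begin{enumerate}
\item For $u<\varrho L_0$ one arc returns to the wall $y=0$. It has $L=2u/\varrho<2L_0$, so $u\,du=w^2L_0^{-4}L\,dL$.
\item For $u>\varrho L_0$ two arcs cross the corridor. They have $u=w/L+\varrho L/2$ with $L<L_0$, so $u\,|du|=w^2(L^{-3}-L_0^{-4}L)\,dL$.
\end{enumerate}
The sum is $w^2L_0^{i-2}[2/(i-2)+(2^{i+2}-2)/(i+2)]$, which proves Eq.~(\ref{single}).

\subsection{The transfer operator}

We need a spectral gap that is uniform in $E$ and survives multiplication by $e^{kX-sT}$. Our space is modeled on the standard pairs of Refs.~\cite{CM,CD} and the norms of Demers and Zhang \cite{DZ}. Atomic decompositions for transfer operators were used by Arbieto and Smania \cite{AS}.

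A {\em test function} $\phi$ is a bounded measurable function of $(\omega_j)_{j\ge0}$. An {\em atom} of index $n\ge0$ is a functional
\[
\mathfrak a(\phi)=\int_V\phi\cdot(f\circ F^n)\,dm_V ,
\]
where the standard curve $V$ is a single $n$-cell and $f$ is a function on $F^nV$. With $\gamma=\lambda^{1/200}$, its mass and weight are
\[
|\mathfrak a|=|V|\,\|f\|_\theta,\qquad
\|\mathfrak a\|=\gamma^{-n}|F^nV|^{-1/12}\,|\mathfrak a| .
\]
Let $\mathcal B$ be the completion of the test functions in the seminorm $\|\phi\|=\sup_{\mathfrak a}|\mathfrak a(\phi)|/\|\mathfrak a\|$.

Clearly $\|\phi\|\le C\sup|\phi|$. The measure $\nu$ is a bounded functional on $\mathcal B$ by H4. So is $\mu_0$, as one sees by foliating with segments of slope one. Suppose that a test function $g$ is bounded by $K$ and varies by at most $K\theta^n$ when $\omega_0,\dots,\omega_{n-1}$ are fixed. Then $g$ can be absorbed into $f$, so $\|g\phi\|\le CK\|\phi\|$. The following two lemmas are proved in the Appendix.

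\medskip\noindent{\bf Lemma 1.} (a) If $\omega_j(x)=\omega_j(y)$ for $|j|<n$, then ${\rm dist}(x,y)\le C\lambda^n$. (b) If $x,y$ lie on a sufficiently short standard curve and $\omega_j(x)=\omega_j(y)$ for $0\le j<n$, then ${\rm dist}(F^jx,F^jy)\le C\lambda^{n-j}$ for $0\le j\le n$.

\medskip\noindent{\bf Lemma 2.} There is $\kappa<1$, independent of $E$, such that $\|\phi\circ F^n-\nu(\phi)\|\le C\kappa^n\|\phi\|$.
\medskip

Call a function {\em H\"older} if it is bounded by some $K$ and varies by at most $K\theta^n$ when the $\omega_j$ with $|j|<n$ are fixed. Put
\[
g=kX-sT,\qquad |k|,|s|\le c\sqrt E,
\]
with $k,s$ complex. Given $\omega_0$, both $X$ and $T$ are Lipschitz functions of the end points of the flight. By Lemma 1(a) and Eq.~(\ref{Tmax}), we can thus write $g=\sum_mg_m$, where $g_m$ is linear in $(k,s)$, depends only on $\omega_j$ with $|j|<m$, and obeys $|g_m|\le Cc\lambda^m$. Following Sinai \cite{Sinai}, set
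\[
g^+=\sum_mg_m\circ F^m,\qquad \chi=\sum_mS_mg_m .
\]
Then $g=g^++\chi-\chi\circ F$. The function $\chi$ is H\"older and $g^+$ is a multiplier on $\mathcal B$, both with constants $O(c)$.

The operator $\mathcal L\phi=e^{g^+}\phi\circ F$ is therefore an analytic $O(c)$ perturbation of $\phi\mapsto\phi\circ F$. By Lemma 2 and perturbation theory \cite{Kato},
\[
\mathcal L^n=e^{nP(k,s)}\,[\mathcal P+O(\kappa^n)] .
\]
Here $P=O(c)$ and the rank one projection $\mathcal P$ are analytic, and $\kappa<1$ has been enlarged but is independent of small $c$ and $E$. For H\"older functions $A,B$ it follows, after enlarging $\kappa$ again, that
\begin{equation}
\label{AB}
\nu\big(A\,e^{S_ng}\,B\circ F^n\big)=e^{nP}\,[K_{AB}+O(\kappa^n)].
\end{equation}
The coefficient $K_{AB}$ is analytic and equals $\nu(A)\nu(B)$ at $k=s=0$. Moreover $K_{11}=1+O(c)$.

To see this, absorb $e^{\chi}$ into $A$ and $e^{-\chi}$ into $B$. The past symbols are constant on unstable manifolds, so $\phi\mapsto\nu(A\phi)$ is bounded on $\mathcal B$. Expand $B=\sum_mB_m$ as above. A term with $m\le n$ equals $\nu(A\,\mathcal L^{n-m}\phi_m)$, where $\phi_m=e^{S_mg^+}B_m\circ F^m$ is a test function of size at most $C(e^{Cc}\theta)^m$. The terms with $m>n$ add up to $O((e^{Cc}\theta)^n)$. Summation gives Eq.~(\ref{AB}) for small $c$.

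For real $k,s$ we also have $n^{-1}\ln\mu_0(e^{S_ng})\to P$, because $\chi$ is bounded and $\mu_0(\mathcal P1)=1+O(c)$. The map $F^n$ followed by $\varphi\mapsto-\varphi$ is an involution. It reverses $S_nX$, preserves $S_nT$, and has Jacobian $e^{-ES_nX}$. Changing variables, as in Refs.~\cite{ES,DRZ}, yields
\begin{equation}
\label{sym}
P(k,s)=P(-E-k,s).
\end{equation}

Finally, let $n=\lfloor E^{-1/4}\rfloor$, and let $\phi\ge0$ depend only on $\omega_j$ with $j\ge-n$. By Lemma 2, $\nu(\phi)=\mu_0(\phi\circ F^{2n})+O(\kappa^n\sup\phi)$. The density of $F^{2n}_*\mu_0$ is $e^{O(n\sqrt E)}$, so
\[
\nu(\phi)=[1+O(E^{1/4})]\,\mu_0(\phi)+O(\kappa^n\sup\phi).
\]
The functions $X$ and $T$ depend on these symbols only, up to errors $O(\lambda^nE^{-1/2})$. Hence Eqs.~(\ref{tails}) and (\ref{single}) {\em also hold for $\nu$}. In particular $\nu(T^2)\le C|\ln E|$, and $\bar T$ is of order one.

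\subsection{Scaling}

We now evaluate $P$ for $|k|\le c\sqrt E$ and $|s|\le E^{3/4}$. Choose $n=O(|\ln E|)$ with $\kappa^n\le E^2$, and put $Z_n=\nu(e^{S_ng})$. By Eq.~(\ref{AB}),
\[
e^P=[1+O(E^2)]\,Z_{n+1}/Z_n .
\]
Write $e^{S_ng}=\prod_j(1+f_j)$, where $f_j=(e^g-1)\circ F^j$. Then $|f_j|\le Ct_j$ with $t_j=\sqrt E\,T\circ F^j\le C$. For $i\ne j$,
\[
\nu(t_it_j^2)\le CE^{27/26}|\ln E| .
\]
Indeed, if one of the two flights is shorter than $E^{-6/13}$, then $t_it_j^2\le CE^{1/26}(t_i^2+t_j^2)$. Otherwise the second bound in Eq.~(\ref{tails}) applies.

The terms of the product with three or more factors $f_j$ thus contribute at most $Cn^3e^{Ccn}E^{27/26}|\ln E|$. For small $c$ this is $O(E^{31/30})$. Within the same error we may replace $f_if_j$ by $k^2(X\circ F^i)(X\circ F^j)$, and $e^g-1$ by $e^{kX}-1-sT$, in all the remaining terms.

Using Eq.~(\ref{current}) to bound $\nu(X)$, we see that $Z_n-1=O(nE^{3/4})$. Its square is negligible, so
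\[
P=-s\bar T+\nu(e^{kX}-1)+\Gamma k^2+O(E^{31/30}),
\]
where $\Gamma=\sum_{j=1}^n\nu(X\cdot X\circ F^j)=O(\ln^2E)$.

The first term dominates on the circle $|s|=E^{3/4}$. By Rouch\'e's theorem, $P(k,\cdot)$ has exactly one zero inside, and it is simple. We call it $\Lambda(k)$, and identify it with the limit in part 1 in Sec.~\ref{sec:mom}. It is analytic, it is symmetric about $-E/2$ by Eq.~(\ref{sym}), and
\begin{equation}
\label{Levy}
\bar T\Lambda(k)=\nu(e^{kX}-1)+\Gamma k^2+O(E^{31/30}).
\end{equation}
On a smaller disc, Cauchy's estimates give for $i\ge3$
\begin{equation}
\label{deriv}
\Lambda^{(i)}(k)=\frac{\nu(X^ie^{kX})}{\bar T}+O(E^{31/30-i/2})=O(E^{1-i/2}).
\end{equation}
Together with Eq.~(\ref{single}), this proves the first line of Eq.~(\ref{cumul}).

For odd $i$ the leading order cancels, and we use the symmetry instead. (Relations among cumulants of this origin are discussed in Ref.~\cite{AG}.) Since $\Lambda^{(i)}(-E/2)=0$, Taylor's formula and Eq.~(\ref{deriv}) give
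\begin{equation}
\label{odd}
a_i=\tfrac12Ea_{i+1}+O(E^{2-i/2}),\qquad i=3,5,\dots
\end{equation}
The error is smaller than the main term by a factor $\sqrt E$. This proves the second line of Eq.~(\ref{cumul}).

Similarly, $\Lambda'(-E/2)=0$ reads
\[
a_1-\frac E2a_2+\frac{E^2}8a_3-\frac{E^3}{48}a_4=O(E^{5/2}).
\]
By Eq.~(\ref{odd}) this becomes
\begin{equation}
\label{einstein}
a_1=\frac E2a_2-\frac{E^2}{12}a_3+O(E^{5/2}).
\end{equation}

\subsection{The moments}
\label{sec:mom}

We pass to continuous time. In this subsection $E$ is fixed, and constants may depend on it.

Let $X(x,u)$ be the displacement along ${\bf n}$ at time $u$ after the collision $x$. Define the H\"older functions
\[
A=\int_0^Te^{-kX(x,u)+su}du,\qquad B=\int_0^Te^{kX(x,u)-su}du .
\]
We sort trajectories by their number of collisions. The Laplace transform of $Z(k,\tau)=\langle e^{k\tau\pi_\tau}\rangle$ in $\tau$ is then an entire function plus
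\[
\bar T^{-1}\sum_{n\ge1}\nu(A\,e^{S_ng}\,B\circ F^n).
\]
For real arguments $P$ is strictly decreasing in $s$. So this series converges absolutely when ${\rm Re}\,s>\Lambda({\rm Re}\,k)$. By Eq.~(\ref{AB}), for $|s|<E^{3/4}$,
\begin{equation}
\label{pole}
\int_0^\infty e^{-s\tau}Z\,d\tau=\frac{h(k)}{s-\Lambda(k)}+\text{analytic},
\end{equation}
where $h=-K_{AB}/(\bar T\partial_sP)$ at $s=\Lambda(k)$. We have $h(0)=1$. For real $k$ we have $h(k)>0$, since $A$ and $B$ are bounded below by a positive constant.

We use a standard Tauberian device \cite{Kor}. Let $\rho$ vanish for $\tau<0$ and grow at most polynomially, and let its Laplace transform $\hat\rho$ continue analytically to a disc around $s=0$. Take a Schwartz function $\psi\ge0$ of integral one, with $\psi(0)>0$, whose Fourier transform $\tilde\psi$ has sufficiently small support. Then
\begin{equation}
\label{tauber}
(\psi*\rho)(\tau)=\frac1{2\pi}\int\tilde\psi(y)\hat\rho(iy)e^{iy\tau}dy\to0
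\end{equation}
as $\tau\to\infty$.

For real $k$ let $z(\tau)=Z(k,\tau)e^{-\tau\Lambda(k)}$. The speed is bounded, so $\ln z$ is Lipschitz. Equation~(\ref{pole}) gives $\int_0^\tau z=O(\tau)$, hence $z=O(\tau)$. By Eq.~(\ref{tauber}), $\psi*z\to h(k)$. The Lipschitz property now shows that $z$ is bounded above. Consequently $z\ge h(k)/2$ somewhere within a bounded distance of any large $\tau$, and $z$ is bounded below too. Thus
\[
C^{-1}e^{\tau\Lambda(k)}\le Z(k,\tau)\le Ce^{\tau\Lambda(k)},
\]
uniformly in $k$. This proves part 1.

Put $Y_\tau=\tau(\pi_\tau-a_1)$. The choice $k=\pm\tau^{-1/2}$ gives
\begin{equation}
\label{apriori}
\langle|Y_\tau|^i\rangle\le C_i(1+\tau)^{i/2}.
\end{equation}
In particular $a_1=\langle\pi_\tau\rangle$. Equations~(\ref{current}) and (\ref{einstein}) then give $a_2=D|\ln E|+O(1)$, which completes part 2.

Let $M_i(\tau)=\langle Y_\tau^i\rangle$, and define the polynomials
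\[
p_i(\tau)=\partial_k^i\Big[h(k)\,e^{\tau(\Lambda(k)-a_1k)}\Big]_{k=0}.
\]
Replace $s$ by $s+a_1k$ in Eq.~(\ref{pole}) and differentiate in $k$. We find that the Laplace transform of $M_i-p_i$ is analytic at $s=0$. For $i=1$ this forces $h'(0)=0$. Expanding the exponential, we obtain
\begin{align*}
p_{2n}&=(2n-1)!!\,a_2^n\tau^n+O(\tau^{n-1}),\\
p_{2n+1}&=\frac n3(2n+1)!!\,a_2^{n-1}a_3\tau^n+O(\tau^{n-1}).
\end{align*}

By Eq.~(\ref{tauber}), $\psi*(M_i-p_i)\to0$, and it remains to remove the smoothing. The argument is in the spirit of Eagleson \cite{Eag} and needs no mixing rate for the flow. Put $\eta(t)={\bf n}\cdot{\bf p}(t)-a_1$ and $V=\int_{-\tau}^0\eta\,dt$. By stationarity,
\[
M_i'(\tau)=i\langle V^{i-1}\eta(0)\rangle .
\]
Shift the whole expression by a time $u\in[0,\sqrt\tau]$. By Eq.~(\ref{apriori}), $V$ changes by $O(\tau^{1/4})$ in every $L^p$, $p<\infty$. Hence, for $i\ge2$,
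\[
M_i'=i\langle V^{i-1}\eta(u)\rangle+O(\tau^{i/2-3/4}).
\]
The average of $\eta(u)$ over $[0,\sqrt\tau]$ has $L^2$ norm $O(\tau^{-1/4})$. Averaging over $u$ therefore gives $M_i'=O(\tau^{i/2-3/4})$.

It follows that smoothing changes both $M_i$ and $p_i$ by $O(\tau^{i/2-3/4})$, and so $M_i=p_i+O(\tau^{i/2-3/4})$. Since $c^{(i)}_\tau=\tau^{-i}M_i$ and $a_2,a_3>0$, part 3 follows, with relative errors $O(\tau^{-1/4})$.

\subsection{The fluctuation formula}

By Eq.~(\ref{deriv}), $\Lambda''=D|\ln E|+O(1)$ on $[-c\sqrt E,c\sqrt E]$. So $\Lambda$ is strictly convex there. Every $x$ in the range of part 4 equals $\Lambda'(k)$ for some $k$ such that both $k$ and $-E-k$ are interior points.

The G\"artner-Ellis argument \cite{DZe} gives large deviation bounds near such an $x$, with the continuous rate $I(x)=kx-\Lambda(k)$. By the symmetry of $\Lambda$ we have $-x=\Lambda'(-E-k)$, and so
\[
I(-x)=(E+k)x-\Lambda(k)=I(x)+Ex .
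\]
This is Eq.~(\ref{FF}). The range covered is of order $E^{-1/2}$ times the mean current.

\subsection{The Gaussian approximation}

A Gaussian law obeys the FF exactly when the left side of Eq.~(\ref{gauss}) equals one \cite{DK}. By part 3 this limit is $2a_1/(Ea_2)$, so Eq.~(\ref{einstein}) proves part 5. We draw two consequences.
\begin{enumerate}
\item The Gaussian with the true mean and variance violates the FF even as $\tau\to\infty$, contrary to what the data of Ref.~\cite{DK} suggested. The defect is asymptotic to $b_4E/(12D|\ln E|)$.
\item The skewness of $\pi_\tau$ is asymptotic to $a_3a_2^{-3/2}\tau^{-1/2}$. Hence the distributions for different $\tau$ cannot be rescaled to a single shape, as Ref.~\cite{DK} anticipated.
\end{enumerate}

\section{Conclusion}
\label{sec:concl}

We have proved the FF and the pairing rule for the weakly driven square lattice LG in continuous time. Two numbers, $a_2$ and $a_3$, fix the prefactors of all central moments. The higher cumulants come from single flights, whose length the field cuts off at order $E^{-1/2}$. The rates of these flights give $a_4$ of order $1/E$. The FF then forces $a_3\simeq Ea_4/2$, so the asymmetry survives as the field vanishes.

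The threshold $E_0$ is not explicit, and we do not claim that it covers the field $E\approx0.57$ used in Ref.~\cite{DK}. For $i\ge4$ the rates $a_i$ are defined as derivatives of $\Lambda$; we have not shown that the finite time cumulants, divided by $\tau$, converge to them. Our analysis also leaves open the form of $\Lambda$ for $|k|\gg\sqrt E$.

\appendix

\section{Proof of Lemma 1}

At the $j$th collision use the chart (\ref{conf}), centered on the disc that is hit. Successive charts differ by similarities of ratio $1+O(\sqrt E)$, and the discs have curvature close to one.

Let $\delta\zeta$ be the difference of the two collision points. Let $\delta V$ and $\delta V^-$ be the differences of the outgoing and the incoming unit velocities. Put
\begin{gather*}
Q=\delta\zeta\cdot\delta V^-,\qquad Q^+=\delta\zeta\cdot\delta V,\\
N=|\delta V|^2+\cos\varphi\,|\delta\zeta|^2 .
\end{gather*}
By convexity, $Q^+-Q$ is positive and comparable to $\cos\varphi\,|\delta\zeta|^2$. The next flight adds $|\delta V|^2$ times the mean of the two flight lengths.

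Both points lie in one strip, so $|\delta\varphi|\le C\cos\varphi$ and $|\delta\zeta|\le C(|\delta V|+\cos\varphi)$. Their distance is therefore at most $CN^{1/6}$. Also
\[
|Q^+|\le C|\delta V|\big(\cos\varphi\,|\delta\zeta|+|\delta\zeta|^2+|\delta V|\big)\le CN .
\]
Hence
\[
[1+O(\sqrt E)]\,Q_{j+1}\ge Q_j+(|Q_j|+N_j)/C .
\]
Thus a positive $Q$ grows geometrically forward in time, and a negative one grows geometrically backward. Since $Q$ is bounded, $Q_0$, $Q_1$ and $N_0$ are exponentially small in $n$. This proves (a).

For (b), write $Q_0^+=\iint\zeta'(r)\cdot V'(r')\,dr\,dr'$ along the curve. Both the normal and the velocity turn counterclockwise. On a short homogeneous curve, every velocity makes an acute angle with every normal. So the integrand is positive and $Q_0^+\ge0$. Then $Q_j\ge0$ for $j\ge1$, and $Q_j$ and $N_j$ are exponentially small in $n-j$. At $j=0$ we use $|\delta V|^2\le CQ_1$ and the fact that on a standard curve the distance is at most $C|\delta V|$.

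\section{Proof of Lemma 2}

{\em Step 1.} For every atom of index $n$,
\begin{equation}
\label{LY}
|\mathfrak a(\phi\circ F^N)|\le C\big(\gamma^N\|\mathfrak a\|+|\mathfrak a|\big)\|\phi\| .
\end{equation}
If $N\le n$, then by H1 the image of $\mathfrak a$ is an atom of index $n-N$ and weight at most $C\gamma^N\|\mathfrak a\|$. If $N>n$, the image is a sum of atoms of index zero. By H1, H2 and Jensen's inequality their total weight is at most
\[
C\|f\|_\theta\int_V\ell_N^{-1/12}dm_V\le C|\mathfrak a|\left(\frac{\lambda^{N-n}}{|F^nV|}+1\right)^{1/12}.
\]

{\em Step 2.} We claim that for any $\delta,\eta>0$ there is $N_0$, independent of $E$, such that
\begin{equation}
\label{claim}
|\sigma(\phi\circ F^N)-\sigma'(\phi\circ F^N)|\le\eta\|\phi\|,\qquad N\ge N_0,
\end{equation}
for all regular $\sigma,\sigma'$ on curves of length at least $\delta$.

Assume this, and let $\nu(\phi)=0$. Average $\sigma'$ over the decomposition of $\nu$ in H4, using Eq.~(\ref{LY}) on curves shorter than $\delta$. This gives $|\sigma(\phi\circ F^N)|\le(\eta+C\delta^{11/12})\|\phi\|$.

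Consider an atom with $n\le n_1$ and $|F^nV|\ge\delta$. Its $n$th image is a linear combination of regular measures, with coefficients $O(|\mathfrak a|)$. So for $N\ge N_0+n_1$,
\[
|\mathfrak a(\phi\circ F^N)|\le C(\eta+\delta^{11/12})\|\mathfrak a\|\,\|\phi\| .
\]
Every other atom has $|\mathfrak a|\le C(\gamma^{n_1}+\delta^{1/12})\|\mathfrak a\|$, and Eq.~(\ref{LY}) applies. Choosing $n_1,\delta,\eta$ and then $N$, we get $\|\phi\circ F^N\|\le\frac12\|\phi\|$. The lemma follows.

{\em Step 3.} It remains to prove Eq.~(\ref{claim}). By comparing both curves with a third one, we may assume that they are disjoint. Fix a small $\varepsilon$, and take $N$ large depending on $\varepsilon$ and $\delta$. By H2, the mean inverse length of the curves carrying $F^N_*\sigma$ and $F^N_*\sigma'$ is at most $C$.

Cut these curves along a grid of mesh $\varepsilon$ in $r$. Keep only the pieces whose curve covers the whole grid interval and both its neighbors. At most four pieces per curve are discarded, with total mass $O(\varepsilon)$ and weight $O(\varepsilon^{11/12})$. On each remaining piece, replace the density by its mean. By H1 the relative error in $\|\cdot\|_\theta$ is $O(\varepsilon^{1/6}+\theta^N)$, so this costs mass $O(\varepsilon^{1/6})$ and weight $O(\varepsilon^{1/12})$.

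By H4, the two image measures can be coupled so that the points are within $\varepsilon^2$ of each other with probability at least $1-\varepsilon$. Points within $\varepsilon^2$ of a grid line have mass $O(\varepsilon)$. The coupling therefore induces probabilities $p_{UU'}$ on pairs of pieces that lie over the same interval and come within $\varepsilon^2$ of each other. The unpaired mass is $O(\varepsilon^{1/6})$, and its weight is $O(\varepsilon^{1/12})$.

The curves containing $U$ and $U'$ are disjoint. The difference of their graphs thus has constant sign on three consecutive intervals, and it has bounded second derivative. So on the middle interval it is $O(\varepsilon^2)$, with derivative $O(\varepsilon)$.

{\em Step 4.} Let $R_U(x)$ be the smaller of $R(x)$ and the distance in $r$ from $x$ to the ends of $U$, and define $R_{U'}$ likewise. By H3, the holonomy $H:U\to U'$ is defined wherever $R_U\ge\varepsilon^{3/2}/2$, and similarly for $H^{-1}$. Moreover $R_{U'}\circ H=R_U+O(\varepsilon^2)$. Put
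\[
\kappa_U=\min\{1,(\varepsilon^{-3/2}R_U-1)_+\},\qquad
\kappa_{U'}=\mathcal J\cdot\kappa_U\circ H^{-1},
\]
where $\mathcal J$ is the Jacobian of $H^{-1}$, and $\kappa_{U'}=0$ where $H^{-1}$ is undefined. Test functions are constant on stable manifolds, so
\[
m_U(\phi)-m_{U'}(\phi)=m_U\big((1-\kappa_U)\phi\big)+m_{U'}\big((\kappa_{U'}-1)\phi\big).
\]

Let $f$ stand for $1-\kappa_U$ or $\kappa_{U'}-1$. Let $\mathbb E$ denote the average over the pairs, with weights $p_{UU'}$, and over a uniform point of the relevant piece. This measure is dominated by $CF_*^N\sigma$ or $CF_*^N\sigma'$. Hence H1, H2 and Eq.~(\ref{thin}) bound the probability of ${\rm dist}(F^jx,\mathcal S)<t$ by $Ct^{1/3}$, for every $j\ge0$. Together with $|\mathcal J-1|\le C\varepsilon^{2/3}$, this gives $|f|\le C$ and $\mathbb E|f|\le C\varepsilon^{1/2}$.

Let $G_n$ be the set where ${\rm dist}(F^jx,\mathcal S)\ge\lambda^j$ for all $j>n/3$. Its complement has probability $O(\lambda^{n/9})$. On $G_n$, only the indices $j\le n/3$ matter in $R_U$ and $R_{U'}$. By H1, these functions vary by $O(\lambda^{n/3})$ on the part of an $n$-cell that lies in $G_n$. So $\kappa_U$ varies there by $O(\varepsilon^{-3/2}\lambda^{n/3})$.

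The same holds for $\kappa_{U'}$ when $\lambda^{n/3}\le\varepsilon^2$. Indeed, take $y,y'\in G_n$ in one $n$-cell of $U'$, with $\kappa_{U'}(y)>0$. Then $R_{U'}(y')\ge\varepsilon^{3/2}/2$, so both points have preimages under $H$. These preimages share $\omega_0,\dots,\omega_{n-1}$, and again the indices $j>n/3$ do not matter for them. Lemma 1(b) bounds the difference of their values of $R_U$, and H3 bounds that of $\mathcal J$.

Let $f_n$ be the mean of $f$ over $n$-cells, and $f_{-1}=0$. We have shown that
\[
\mathbb E|f-f_n|\le C\min\{\varepsilon^{1/2},\varepsilon^{-2}\lambda^{n/9}\}\le C\varepsilon^{1/4}\lambda^{n/90}.
\]
On each $n$-cell the constant $f_n-f_{n-1}$ defines an atom of index $n$. By H2, $\mathbb E\,\ell_n^{-1}\le C/\varepsilon$. The Schwarz and Jensen inequalities now give
\begin{align*}
|\mathbb E(f\phi)|&\le\|\phi\|\sum_{n\ge0}\gamma^{-n}\,\mathbb E\big(|f_n-f_{n-1}|\,\ell_n^{-1/12}\big)\\
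&\le C\varepsilon^{1/8-1/12}\|\phi\|\sum_{n\ge0}\gamma^{-n}\lambda^{n/180}.
\end{align*}
The series converges because $\gamma=\lambda^{1/200}$. The left side of Eq.~(\ref{claim}) is therefore at most $C\varepsilon^{1/24}\|\phi\|$, which proves the claim.

\begin{thebibliography}{99}
\bibitem{ECM} D.~J. Evans, E.~G.~D. Cohen, and G.~P. Morriss, Phys. Rev. Lett. {\bf 71}, 2401 (1993).
\bibitem{GC} G. Gallavotti and E.~G.~D. Cohen, Phys. Rev. Lett. {\bf 74}, 2694 (1995).
\bibitem{DK} M. Dolowschi\'ak and Z. Kov\'acs, arXiv:nlin/0205059.
\bibitem{vB} B. von Bahr, Ann. Math. Statist. {\bf 36}, 808 (1965).
\bibitem{CELS} N.~I. Chernov, G.~L. Eyink, J.~L. Lebowitz, and Ya.~G. Sinai, Commun. Math. Phys. {\bf 154}, 569 (1993).
\bibitem{DRZ} M.~F. Demers, L. Rey-Bellet, and H.-K. Zhang, Commun. Math. Phys. {\bf 363}, 699 (2018); arXiv:1712.01112.
\bibitem{CDet} N.~I. Chernov and C.~P. Dettmann, Physica A {\bf 279}, 37 (2000).
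\bibitem{CD} N. Chernov and D. Dolgopyat, {\em Anomalous current in periodic Lorentz gases with infinite horizon}, Russ. Math. Surveys {\bf 64}, 651 (2009).
\bibitem{Woj} M.~P. Wojtkowski, J. Math. Pures Appl. {\bf 79}, 953 (2000).
\bibitem{CM} N. Chernov and R. Markarian, {\em Chaotic Billiards} (AMS, Providence, 2006).
\bibitem{SV} D. Sz\'asz and T. Varj\'u, J. Stat. Phys. {\bf 129}, 59 (2007).
\bibitem{DZ} M.~F. Demers and H.-K. Zhang, J. Mod. Dyn. {\bf 5}, 665 (2011); arXiv:1210.1261.
\bibitem{AS} A. Arbieto and D. Smania, {\em Transfer operators and atomic decomposition}, preprint (2019).
\bibitem{Sinai} Ya.~G. Sinai, Russ. Math. Surveys {\bf 27}(4), 21 (1972).
\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).
\bibitem{ES} D.~J. Evans and D.~J. Searles, Phys. Rev. E {\bf 50}, 1645 (1994).
\bibitem{AG} D. Andrieux and P. Gaspard, J. Stat. Mech. P02006 (2007).
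\bibitem{Kor} J. Korevaar, {\em Tauberian Theory} (Springer, Berlin, 2004).
\bibitem{Eag} G.~K. Eagleson, Theory Probab. Appl. {\bf 21}, 637 (1976).
\bibitem{DZe} A. Dembo and O. Zeitouni, {\em Large Deviations Techniques and Applications} (Springer, New York, 1998).
\end{thebibliography}

\end{document}
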